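# One cannot hear the number of pieces of a Euclidean drum

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge 4$ we exhibit two bounded open subsets of $\mathbb R^n$ with the same Dirichlet spectrum, one with four connected components and the other with five. For $n\ge 5$ there are examples with eleven and twelve components, all convex. It follows that the Dirichlet spectrum determines no nonzero additive homotopy invariant of bounded Euclidean open sets.

---

This note concerns a basic case of Kac's problem [8]: do the Dirichlet eigenvalues of a Euclidean open set determine its number of connected components? For the Neumann condition they do, since that number is the multiplicity of the eigenvalue $0$. For the Dirichlet condition we show that they do not, in every dimension at least four.

A *drum* is a nonempty bounded open subset $\Omega$ of some $\mathbb R^n$. Its spectrum $\lambda_1\le\lambda_2\le\cdots$ is that of the Laplacian with form domain $H^1_0(\Omega)$. The heat trace
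$$Z(\Omega)=\sum_i e^{-t\lambda_i}$$
converges for $t>0$ and determines the spectrum, with multiplicities. We write $\Omega\sqcup\Omega'$ for a union of translates with disjoint closures, and $k\Omega$ for such a union of $k$ copies of $\Omega$. Then
$$Z(\Omega\sqcup\Omega')=Z(\Omega)+Z(\Omega'),\qquad Z(\Omega\times\Omega')=Z(\Omega)\,Z(\Omega').$$

We shall use the following drums:

- $B^d$, the open unit ball of $\mathbb R^d$, and $B^d_j=\{x\in B^d: x_1,\dots,x_j>0\}$, with $B^d_0=B^d$;
- $S_\alpha=\{re^{i\theta}:0<r<1,\ 0<\theta<\alpha\}$ for $0<\alpha\le2\pi$, so that $S_{2\pi}$ is the disc slit along a radius;
- $T_k=\{x\in\mathbb R^k:0<x_1<\dots<x_k<\pi\}$;
- $I_k=(0,\pi/\sqrt k\,)$.

The closest earlier result concerns abstract manifolds.

**Theorem 1 (Herbrich [7]).** *The Dirichlet spectrum of a compact Riemannian manifold with piecewise smooth boundary does not determine whether the manifold is connected.*

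Herbrich uses transplantation [1, 3], which is also the method behind the planar pair of Gordon, Webb and Wolpert [6]. In Euclidean space this method preserves the number of components; see Remark 1. Chapman's disconnected planar pair [4] has two components on each side, and Urakawa's pairs in dimension at least four [11] are connected. With mixed Dirichlet and Neumann conditions the number is easily changed, by cutting a symmetric domain in half; for that setting see [7, 9]. To our knowledge the Euclidean question with the pure Dirichlet condition was open in every dimension greater than one.

**Theorem 2.** *The following drums in $\mathbb R^4$ have the same spectrum:*
$$
\begin{aligned}
U&=(B^3\times I_2)\ \sqcup\ (S_\pi\times T_1^2)\ \sqcup\ 2\,(S_{2\pi}\times T_2),\\
V&=2\,(B^3_1\times I_2)\ \sqcup\ (S_{2\pi}\times T_1^2)\ \sqcup\ 2\,(S_\pi\times T_2).
\end{aligned}
$$
*For every $n\ge4$ there are isospectral drums in $\mathbb R^n$ with four and five components respectively.*

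Each product displayed is connected, so $U$ has four components and $V$ has five. The second assertion follows from the first on multiplying by a cube of dimension $n-4$.

**Proof of Theorem 2.** We establish two linear relations, each between drums of different dimensions, and multiply them.

Let $X\subset\mathbb R^d$ be either $B^d_j$ with $d\ge3$, or $S_\alpha$ with $d=2$. Let $\omega$ be the open subset of the unit sphere formed by the directions of the nonzero points of $X$. The space $L^2(\omega)$ has an orthogonal basis of eigenfunctions $\phi$ of the spherical Laplacian that vanish on $\partial\omega$. We write the eigenvalue of $\phi$ as $\nu^2-(d/2-1)^2$ with $\nu>0$, and call $\nu$ the *order* of $\phi$.

- For $S_\alpha$, the basis consists of the functions $\sin(\nu\theta)$ with $\nu=k\pi/\alpha$ and $k\ge1$.
- For $B^d_j$, odd reflection shows that the basis can be made of homogeneous harmonic polynomials that are odd in each of $x_1,\dots,x_j$. Degree $l$ gives the eigenvalue $l(l+d-2)$, hence the order $\nu=l+d/2-1$.

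For $u=r^{(1-d)/2}f(r)\phi(\theta)$, the Laplacian in polar coordinates gives
$$
-\Delta u=r^{(1-d)/2}(L_\nu f)(r)\,\phi(\theta),\qquad
L_\nu=-\frac{d^2}{dr^2}+\frac{\nu^2-\frac14}{r^2}. \tag{1}
$$
The operator $L_\nu$ depends on the order and not on the dimension.

Let $\kappa_{\nu,m}$ be the $m$-th positive zero of the Bessel function $J_\nu$. The functions $f(r)=\sqrt r\,J_\nu(\kappa_{\nu,m}r)$, for $m\ge1$, satisfy $L_\nu f=\kappa_{\nu,m}^2f$ and form an orthogonal basis of $L^2(0,1)$ (the Fourier–Bessel basis; see [12, Ch. XVIII]). The corresponding functions $u$ therefore form an orthogonal basis of $L^2(X)$.

These functions lie in $H^1_0(X)$, because they are continuous on $\overline X$, vanish on $\partial X$ and have square integrable gradient. Indeed, for $B^d_j$ each is a polynomial times an entire function of $r^2$. For $S_\alpha$ each has the form $J_\nu(\kappa_{\nu,m}r)\sin(\nu\theta)$, with gradient $O(r^{\nu-1})$. So we have found the whole spectrum of $X$. If $m_\nu(X)$ is the number of basis functions $\phi$ of order $\nu$, then
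$$
Z(X)=\sum_\nu m_\nu(X)\,Z_\nu,\qquad Z_\nu=\sum_{m\ge1}e^{-t\kappa_{\nu,m}^2}. \tag{2}
$$

Put $h(X)=\sum_\nu m_\nu(X)z^\nu$. By (2), every linear relation between the series $h(X)$ also holds between the heat traces $Z(X)$, whatever the dimensions involved.

The polynomials in $d$ variables that are odd in each of $x_1,\dots,x_j$ have Hilbert series $z^j(1-z^2)^{-j}(1-z)^{j-d}$. The Laplacian maps the homogeneous polynomials of degree $l$ onto those of degree $l-2$, and it commutes with sign changes. Passing to harmonic polynomials thus multiplies this series by $1-z^2$. Hence
$$
h(B^d_j)=z^{d/2-1}\,\frac{1+z}{(1-z)^{d-1}}\Bigl(\frac z{1+z}\Bigr)^{j},
\qquad
h(S_\alpha)=\frac{z^{\pi/\alpha}}{1-z^{\pi/\alpha}}. \tag{3}
$$
Since $1-\frac{2z}{1+z}=\frac{1-z}{1+z}$, we find
$$h(B^3)-2h(B^3_1)=\frac{z^{1/2}}{1-z}=h(S_{2\pi})-h(S_\pi).$$
This gives the first relation:
$$Z(B^3)-2Z(B^3_1)=Z(S_{2\pi})-Z(S_\pi). \tag{4}$$

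Next, antisymmetric extension identifies $L^2(T_k)$ with the space of antisymmetric functions in $L^2((0,\pi)^k)$. The determinants
$$\det\bigl(\sin(m_ax_b)\bigr)_{1\le a,b\le k},\qquad 1\le m_1<\dots<m_k,$$
therefore form an orthogonal basis of $L^2(T_k)$. They are smooth, vanish on $\partial T_k$, and are eigenfunctions with eigenvalues $m_1^2+\dots+m_k^2$. The eigenvalues of $I_k$ are the numbers $km^2$ with $m\ge1$. Let $e_k$ and $p_k$ be the elementary symmetric functions and the power sums of the numbers $e^{-tm^2}$, $m\ge1$. We have shown that
$$Z(T_k)=e_k,\qquad Z(I_k)=p_k. \tag{5}$$
The identity $p_2=e_1^2-2e_2$ gives the second relation:
$$Z(I_2)=Z(T_1^2)-2Z(T_2). \tag{6}$$

Multiplying (4) by (6), we obtain
$$\bigl(Z(B^3)-2Z(B^3_1)\bigr)Z(I_2)=\bigl(Z(S_{2\pi})-Z(S_\pi)\bigr)\bigl(Z(T_1^2)-2Z(T_2)\bigr).$$
The products on the left have dimension $3+1$, and those on the right have dimension $2+2$. The left side minus the right side is $Z(U)-Z(V)$, which is therefore zero. $\square$

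**Remark 1.** No transplantation between Euclidean drums can change the number of components. Suppose that a drum is assembled from copies of a connected tile by reflections in its faces. For the $i$-th face, let $N_i$ be the permutation matrix that exchanges the tiles glued along that face and fixes the others. Let $D_i$ be obtained from $N_i$ by changing the sign of the diagonal. A Dirichlet transplantation to a second such drum is an invertible matrix $P$ with $PD_i=D_i'P$ for all $i$.

Let $E$ be the diagonal matrix of the orientations $\pm1$ of the tiles, and define $E'$ likewise. Glued tiles have opposite orientations, so $ED_iE=-N_i$. Consequently $E'PE$ intertwines the $N_i$ with the $N_i'$. Their spaces of common fixed vectors then have the same dimension, and this dimension is the number of components.

**Remark 2.** The separate spectra used above are classical. Generating series for spherical domains go back to Bérard and Besson [2], and Urakawa [11] used them to construct isospectral truncated cones. Squares and isosceles right triangles are among the pieces in Chapman's example [4]. Linear relations between spectra are used to make disconnected isospectral orbifolds in [5]. What is added here is the multiplication of two relations that change the dimension in opposite directions.

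**Remark 3.** Formula (3) shows why a change of dimension is needed. For each $d$-dimensional $X$ occurring there,
$$\lim_{z\to+\infty}z^{d/2-1}h(X)=(-1)^{d-1}.$$
In a linear relation between series $h(X)$ of a single dimension, the coefficients must therefore add up to zero. In (4), they add up to $-1$ on the left and to $0$ on the right.

The slit disc does not have Lipschitz boundary, and one may ask whether Theorem 2 depends on this irregularity. With one more dimension, every component can be taken convex.

**Theorem 3.** *For every $n\ge5$ there are isospectral drums in $\mathbb R^n$ with eleven and twelve components respectively, all of them convex. For $n=5$ one can take*
$$
\begin{aligned}
U'={}&4(B^4_1\times I_3)\sqcup(S_\pi\times T_1^3)\sqcup3(S_\pi\times T_3)\sqcup3(S_{\pi/2}\times T_1\times T_2),\\
V'={}&(B^4\times I_3)\sqcup4(B^4_2\times I_3)\sqcup(S_{\pi/2}\times T_1^3)\\
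&\sqcup3(S_{\pi/2}\times T_3)\sqcup3(S_\pi\times T_1\times T_2).
\end{aligned}
$$

**Proof.** By (3),
$$
h(B^4)-4h(B^4_1)+4h(B^4_2)
=\frac{z(1+z)}{(1-z)^3}\Bigl(\frac{1-z}{1+z}\Bigr)^2
=\frac z{1-z^2}
=h(S_\pi)-h(S_{\pi/2}).
$$
By (2), it follows that
$$Z(B^4)-4Z(B^4_1)+4Z(B^4_2)=Z(S_\pi)-Z(S_{\pi/2}). \tag{7}$$
By (5), Newton's identity $p_3=e_1^3-3e_1e_2+3e_3$ reads
$$Z(I_3)=Z(T_1^3)-3Z(T_1\times T_2)+3Z(T_3). \tag{8}$$
The product of the left sides of (7) and (8), minus the product of their right sides, is $Z(V')-Z(U')$. So $U'$ and $V'$ are isospectral.

Every component is a product of convex sets and has dimension five. There are $4+1+3+3=11$ components in $U'$, and $1+4+1+3+3=12$ in $V'$. For $n>5$, multiply by a cube. $\square$

**Remark 4.** For $0\le a\le N$, the drums $(N-a)U\sqcup aV$ in $\mathbb R^4$ are mutually isospectral and have $4N+a$ components. Thus one spectrum can be compatible with arbitrarily many values of the number of components. The Cartesian powers $U^k$ and $V^k$ are isospectral and have $4^k$ and $5^k$ components, so the ratio of the two numbers is unbounded if the dimension may grow.

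Kac also asked about the holes of a drum. For smoothly bounded plane drums, the spectrum determines the Euler characteristic [10]. In the dimensions considered here we have the following.

**Theorem 4.**

(a) *There are isospectral drums in $\mathbb R^4$ such that all components of one are contractible, while the other has a component homotopy equivalent to the $2$-sphere.*

(b) *Let $\Omega$ and $\Omega'$ be any drums in $\mathbb R^m$. There are a drum $L$ in $\mathbb R^m$ and two isospectral drums in $\mathbb R^{m+4}$, homotopy equivalent to $\Omega\sqcup L$ and $\Omega'\sqcup L$ respectively.*

(c) *Let $\beta$ be a homotopy invariant of drums of all dimensions, with values in an abelian group and additive on disjoint unions. If $\beta$ takes equal values on isospectral drums, then $\beta=0$.*

**Proof.** For (a), replace each factor $X\in\{B^3,B^3_1,S_\pi,S_{2\pi}\}$ in $U$ and $V$ by
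$$X^*=\{x\in X:|x|>\tfrac12\}.$$
The operator $L_\nu$ on $(\frac12,1)$, with Dirichlet conditions at both ends, is a regular Sturm–Liouville operator. Let $Z_\nu^*$ be its heat trace. By (1), its eigenfunctions and the functions $\phi$ give a basis of Dirichlet eigenfunctions of $X^*$, so that
$$Z(X^*)=\sum_\nu m_\nu(X)Z^*_\nu.$$
Relation (4) thus holds for the $X^*$, and the modified drums are isospectral. The shell $(B^3)^*$ is homotopy equivalent to the $2$-sphere, and it occurs only in the modification of $U$. All the other factors are contractible.

For (b), the drums
$$(V\times\Omega)\sqcup(U\times\Omega')\qquad\text{and}\qquad(U\times\Omega)\sqcup(V\times\Omega')$$
are isospectral by Theorem 2. The components of $U$ and $V$ are contractible, so these drums have the required homotopy types with $L=4\Omega\sqcup4\Omega'$.

For (c), the isospectral drums $U\times\Omega$ and $V\times\Omega$ are homotopy equivalent to $4\Omega$ and $5\Omega$. Hence $4\beta(\Omega)=5\beta(\Omega)$, and $\beta(\Omega)=0$. $\square$

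**Remark 5.** Both members of every pair above are disconnected. We do not decide whether a connected drum can be isospectral to a disconnected one, nor whether the spectrum determines the number of components in dimensions two and three.

## References

[1] P. Bérard, *Transplantation et isospectralité I*, Math. Ann. 292 (1992), 547–559.

[2] P. Bérard and G. Besson, *Spectres et groupes cristallographiques II : domaines sphériques*, Ann. Inst. Fourier 30 (1980), no. 3, 237–248.

[3] P. Buser, J. Conway, P. Doyle and K.-D. Semmler, *Some planar isospectral domains*, Internat. Math. Res. Notices (1994), 391–400.

[4] S. J. Chapman, *Drums that sound the same*, Amer. Math. Monthly 102 (1995), 124–138.

[5] P. G. Doyle and J. P. Rossetti, *Isospectral hyperbolic surfaces have matching geodesics*, New York J. Math. 14 (2008), 193–204.

[6] C. Gordon, D. Webb and S. Wolpert, *Isospectral plane domains and surfaces via Riemannian orbifolds*, Invent. Math. 110 (1992), 1–22.

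[7] P. Herbrich, *On inaudible properties of broken drums: isospectrality with mixed Dirichlet–Neumann boundary conditions*, arXiv:1111.6789.

[8] M. Kac, *Can one hear the shape of a drum?*, Amer. Math. Monthly 73 (1966), no. 4, part II, 1–23.

[9] M. Levitin, L. Parnovski and I. Polterovich, *Isospectral domains with mixed boundary conditions*, J. Phys. A 39 (2006), 2073–2082.

[10] H. P. McKean and I. M. Singer, *Curvature and the eigenvalues of the Laplacian*, J. Differential Geom. 1 (1967), 43–69.

[11] H. Urakawa, *Bounded domains which are isospectral but not congruent*, Ann. Sci. École Norm. Sup. (4) 15 (1982), 441–456.

[12] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed., Cambridge University Press, 1944.
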